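\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathscr F}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sel}{Sel}

\title[Odd-degree binary forms that represent a square]
{The Number of Odd-Degree Binary Forms that Primitively Represent a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N=2n+1\ge5$ and let $f_0$ be a nonzero integer. We give an asymptotic
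formula, with a power saving, for the number of integral binary forms $F$ of
degree $N$, leading coefficient $f_0$ and bounded height for which
$y^2=F(x,z)$ has a primitive solution with $z\ne0$. In particular, in every
fixed odd degree $N\ge5$, $100\%$ of these equations have no such solution.
The upper bound uses Vojta's height inequality, of which OpenAI has recently
announced a formalized proof. Without that inequality, we show that for
non-square $|f_0|$ all but a proportion $O(2^{-n})$ of the equations have a
Brauer--Manin obstruction. The previous bound for the proportion of soluble
equations, due to Swaminathan, has a positive limit as $n\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F\in\Z[x,z]$ be a binary form of odd degree $N=2n+1\ge5$. An integer
solution of the superelliptic equation $y^2=F(x,z)$ is \emph{primitive} if
$\gcd(x,z)=1$. For separable $F$, Darmon and Granville \cite{DG} proved that
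the primitive solutions are finite in number. One expects a typical equation to
have none apart from the obvious ones.

Results in this direction were first obtained for hyperelliptic curves, by
Bhargava \cite{Bha} in even degree and by Poonen and Stoll \cite{PS}, using work
of Bhargava and Gross \cite{BG}, in odd degree; see \cite{BSW} for global
fields. Swaminathan \cite{Swa} then treated superelliptic equations. These
results rest on $2$-descent, and in any fixed degree they leave a positive
proportion of the family undecided. Laga and Thorne \cite{LT} proved a
density-one statement in fixed degree, for points of small height. In this paper
we count the soluble superelliptic equations of each fixed degree
asymptotically.

\subsection{Families with Fixed Leading Coefficient}

Fix a nonzero integer $f_0$, and let $\FF_N(f_0)$ be the set of integral forms
$F=\sum_{i=0}^Nf_ix^{N-i}z^i$ with this leading coefficient. Put
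\[
 \FF(X)=\{F\in\FF_N(f_0): |f_i|\le|f_0|X^i\text{ for all }i\},
 \qquad r=\frac{N(N+1)}2 .
\]
In the notation of \cite{Swa}, these are the forms with
$H(F)\le(|f_0|X)^{N(N-1)}$, so our ordering is the same as the one used there.
We have $\#\FF(X)=(2|f_0|)^NX^r+O(X^{r-1})$. A primitive solution is
\emph{trivial} if $z=0$. Trivial solutions exist exactly when $|f_0|$ is a
square.

Suppose that $|f_0|$ is not a square, and let $\kappa$ be its squarefree part.
By \cite[Theorem~1]{Swa}, the upper density of the forms that admit a primitive
solution is at most
\begin{equation}\label{eq:old}
 \prod_{p\mid\kappa}\Bigl(\frac1{p^2}+\frac{p-1}{p^{n+1}}\Bigr)+
 \begin{cases}o(2^{-n})&\text{if $f_0$ is odd},\\
 O(2^{-\eps_1n^{\eps_2}})&\text{if $f_0$ is even},\end{cases}
\end{equation}
for some $\eps_1,\eps_2>0$. This bound tends to $\kappa^{-2}$ as $n\to\infty$.
For square $|f_0|$, Swaminathan predicts that most equations have only trivial
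solutions, and leaves this open.

\subsection{Main Results}

Let $\nu(z)$ be the number of pairs $(x,y)\in(\Z/z\Z)^\times\times\Z/z\Z$ with
$y^2=f_0x$, and define
\[
 \Phi(\tau)=\int_{[-1,1]^N}
 \frac{dc_1\cdots dc_N}{|\tau^N+c_1\tau^{N-1}+\dots+c_N|^{1/2}},
 \qquad
 \mathfrak c=\frac1{2^{N+1}|f_0|^{1/2}}\sum_{z=1}^\infty\frac{\nu(z)}{z^{N/2}}
 \int_\R\Phi(\tau)\,d\tau .
\]
We have $\nu(1)=1$, $\nu(z)\le|f_0|z$ and $\Phi(\tau)\ll(1+|\tau|)^{-N/2}$, so
$0<\mathfrak c<\infty$. For $f_0=\pm1$ the series equals
$\zeta(N/2-1)/\zeta(N/2)$.

\begin{theorem}\label{thm:main}
Let $N\ge5$ be odd and let $f_0$ be any nonzero integer. There is
$\delta=\delta(N)>0$ such that
\[
 \frac{\#\{F\in\FF(X): y^2=F(x,z)\text{ has a nontrivial primitive solution}\}}
 {\#\FF(X)}=\mathfrak c\,X^{1-N/2}\bigl(1+O(X^{-\delta})\bigr).
\]
For all but a proportion $O(X^{-\delta})$ of the forms counted in the numerator,
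the nontrivial primitive solutions give a single value of $x/z$.
\end{theorem}

The upper bound in Theorem~\ref{thm:main} relies on Vojta's height inequality
in arbitrary dimension, stated as Theorem~\ref{thm:vojta} below. OpenAI
announced a proof of this inequality in 2026, together with a Lean formalization
\cite{OAI}. We use it as a black box and have not checked that proof. A reader
who prefers to regard it as a conjecture should read the upper bound, the last
assertion of Theorem~\ref{thm:main} and the following corollary as conditional.
The lower bound does not depend on it.

\begin{corollary}\label{cor:main}
Let $N\ge5$ be odd.
\begin{enumerate}
\item[(a)] If $|f_0|$ is not a square, then $100\%$ of the equations in
$\FF_N(f_0)$ have no primitive solution, and $100\%$ of the everywhere locally
soluble ones fail the Hasse principle.
\item[(b)] If $|f_0|$ is a square, then $100\%$ of the equations in
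$\FF_N(f_0)$ have only trivial primitive solutions.
\end{enumerate}
\end{corollary}

Part (a) replaces \eqref{eq:old} by $0$, and part (b) is Swaminathan's
prediction. The hypothesis $N\ge5$ cannot be weakened. Indeed, for a separable
monic cubic $F$, the duplication formula on $v^2=F(u,1)$ gives coprime quartic
forms $x(u,w)=u^4+\cdots$ and $z(u,w)=4wF(u,w)$ such that $F(x,z)$ is a square.
Taking $u=1$ and $w$ a large multiple of their resultant produces a nontrivial
primitive solution.

Our second theorem does not use Vojta's inequality. It improves both main
theorems of \cite{Swa}, since it removes the limit $\kappa^{-2}$ from
\eqref{eq:old} as well as the loss for even $f_0$.

\begin{theorem}\label{thm:bm}
Fix $f_0$ with $|f_0|$ not a square. As $n\to\infty$, the forms in
$\FF_{2n+1}(f_0)$ that have no Brauer--Manin obstruction to a primitive
solution, in the sense of \cite[\S5.1]{Swa}, have upper density at most
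\[
 \prod_{p\mid\kappa}\frac2{p^n}+o(2^{-n}).
\]
In particular, the soluble equations have upper density $O(2^{-n})$.
\end{theorem}

\subsection{Method of Proof}

The main term of Theorem~\ref{thm:main} comes from solutions in which $z$ and
$x/X$ are small, and elementary counting controls the solutions for which these
quantities are at most $X^{4.6}$. For larger solutions we cut $\FF(X)$ into
segments of the pencils
\[
 F_b(x,z)=F(x,z)+bz^N .
\]
After the preliminaries in \S\ref{sec:prelim}, we show in \S\ref{sec:sections}
that few pencils have a solution in polynomials in $b$. In \S\ref{sec:curve} we
apply Vojta's inequality to a high fiber power of the family of pencils. This
places the large solutions in each segment on a plane curve of bounded degree.
Such a curve has few integral fibers with a solution, unless it comes from a
polynomial solution. We combine these estimates in \S\ref{sec:proof}, and we
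prove Theorem~\ref{thm:bm} in \S\ref{sec:bm}.

Several of these ideas have precedents. Obtaining uniformity from fiber powers
is due to Caporaso, Harris and Mazur \cite{CHM}. Ih \cite{Ih} derived polynomial
height bounds in families of curves from Vojta's conjecture, and McKinnon
\cite{McK} used that conjecture to count points on surfaces. Granville
\cite{Gra} combined the $abc$ conjecture with direct counting to study how many
quadratic twists of a hyperelliptic curve have a point. In
\S\ref{sec:sections} we differentiate a solution with respect to the
coefficients of the equation, in the manner of Clemens \cite{Cle} and Voisin
\cite{Voi}.

Until \S\ref{sec:bm}, $X$ is large, $\eps>0$ is arbitrary, and implied constants
may depend on $N$, $f_0$, $\eps$ and any parameter that is said to be fixed. We
write $\br a=\max(1,|a|)$. The height of a fraction $x/z$ in lowest terms is
$\max(|x|,|z|)$. Note that for $F\in\FF(X)$, the complex roots of $F(u,1)$ and of
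its derivative have absolute value at most $2X$.

\section{Diophantine Preliminaries}\label{sec:prelim}

This section states the two Diophantine results that we import and puts each in
the form in which it will be applied.

\subsection{Vojta's Height Inequality}

For a divisor $D$ on a smooth projective variety over $\Q$, let $h_D$ be a
logarithmic Weil height, and let $\NN_D$ be the sum of the associated local
heights over the finite places. Both are additive in $D$ up to $O(1)$. If $D$ is
effective, then $-O(1)\le\NN_D\le h_D+O(1)$ away from $D$. If $D=\dv(J)$, then
$\NN_D(P)=\log|J(P)|+O(1)$ for rational points $P$ away from $D$, by the product
formula.

\begin{theorem}[\cite{OAI}]\label{thm:vojta}
Let $V$ be a smooth projective integral variety over $\Q$, let $D$ be a reduced
normal crossings divisor, let $L$ be a big divisor, and let $\eta>0$. There is a
proper closed subset $Z\subset V$ containing $D$ such that
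\[
 h_{K_V+D}(P)\le\NN_D(P)+\eta\,h_L(P)+O(1)
 \qquad\text{for all }P\in V(\Q)\smallsetminus Z .
\]
\end{theorem}

This is Vojta's Main Conjecture \cite[Conjecture~3.4.3]{Voj} over $\Q$. The
result of \cite{OAI} is stronger, in that $\NN_D$ is replaced by the truncated
counting function. Its statement is recorded in \cite[Appendix~A]{Man}; see also
\cite[Theorem~3.2]{PN}. We use it only through the next lemma, in which $\A_f$
denotes the finite ad\`eles.

\begin{lemma}\label{lem:jac}
Let $U$ be a smooth integral quasi-projective variety of dimension $m$ over $\Q$,
and let $\phi=(\phi_1,\dots,\phi_m)\colon U\to\A^m$ be a dominant morphism. Let
$J\ne0$ be a regular function on $U$ with
$\dv(J)\le\dv(d\phi_1\wedge\dots\wedge d\phi_m)$. For each $\eta>0$ there is a
proper closed subset $Z\subset U$ such that, for every compact set
$\Omega\subset U(\A_f)$,
\[
 |J(P)|\ll_\Omega\prod_{i=1}^m\br{\phi_i(P)}^{1+\eta}
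 \qquad\text{for all }P\in(U(\Q)\cap\Omega)\smallsetminus Z .
\]
\end{lemma}

\begin{proof}
By resolution of singularities, $U$ is the complement of a normal crossings
divisor $D$ in a smooth projective variety $V$ on which $\phi$ extends to a
morphism $V\to(\PP^1)^m$. Let $E$ be the complement of $\A^m$ in $(\PP^1)^m$.
Then $K_{(\PP^1)^m}+E\sim-E$, and $L=\phi^*E$ is big and supported on $D$.
Logarithmic forms pull back to logarithmic forms, so
\[
 K_V+D\sim R-L,
\]
where $R$ is effective and $R|_U=\dv(d\phi_1\wedge\dots\wedge d\phi_m)$. Let $Z$
be the intersection of $U$ with the union of $R$ and the exceptional set of
Theorem~\ref{thm:vojta}.

For rational points $P\in\Omega$ we have $\NN_D(P)=O_\Omega(1)$. The denominators
of the $\phi_i(P)$ are bounded, so $h_L(P)=\sum_i\log\br{\phi_i(P)}+O_\Omega(1)$.
The divisor $R-\dv(J)+CD$ on $V$ is effective for large $C$. Hence, for
$P\notin Z$,
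\[
 \log|J(P)|\le\NN_R(P)+O_\Omega(1)\le h_R(P)+O_\Omega(1)
 \le(1+\eta)h_L(P)+O_\Omega(1).\qedhere
\]
\end{proof}

\subsection{Points on Plane Curves}

We need the following form of the Bombieri--Pila bound, which is a special case
of \cite[Theorem~1]{BHB}. Let $Q\in\Z[b,v]$ be irreducible, of degree at most
$d$, and monic of degree $e\ge1$ in $v$. Then for $Y,Y'\ge2$,
\begin{equation}\label{eq:bp}
 \#\{(b,v)\in\Z^2: Q(b,v)=0,\ |b|\le Y,\ |v|\le Y'\}\ll_{d,\eps}Y^{1/e}(YY')^\eps .
\end{equation}
(If $Q$ is not absolutely irreducible, B\'ezout's theorem gives the bound
$O_d(1)$.)

\begin{lemma}\label{lem:curve}
Fix $d$, and let $2\le Y\le X^d$. Let $Q\in\Z[b,t]$ be nonconstant, irreducible
and of degree at most $d$. Let $\Sigma$ be its set of zeros $(b,t)\in\Z\times\Q$
with $|b|\le Y$ and $t$ of height at most $X^d$.
\begin{enumerate}
\item[(a)] If $\#\Sigma>d^2$, then the coefficients of $Q$ have size $X^{O(1)}$.
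\item[(b)] If $\deg_tQ\ge2$, then $\#\Sigma\ll Y^{1/2}X^\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the linear conditions for a polynomial of degree at most $\deg Q$ to
vanish at $d^2+1$ given points of $\Sigma$. They have a nonzero solution, so by
Cramer's rule they have a nonzero integral solution of size $X^{O(1)}$. By
B\'ezout's theorem and Gauss's lemma, this solution is an integer multiple of $Q$.

(b) We may assume the conclusion of (a). Let $q(b)t^e$ be the leading term of $Q$
in $t$. The polynomial $q^{e-1}Q(b,v/q)$ is irreducible and monic in $v$. At a
point of $\Sigma$ it has the integer root $v=q(b)t$, of size $X^{O(1)}$. Each $b$
occurs in at most $d$ points of $\Sigma$, so \eqref{eq:bp} gives the result.
\end{proof}

\section{Sections of Pencils}\label{sec:sections}

We now show that the equation $y^2=F_b(x,z)$ seldom has a solution in polynomials
in $b$. Let $k$ be a field of characteristic $0$, and let $F\in k[x,z]$ have
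degree $N$ and leading coefficient $f_0$. For $\xi,\zeta\in k[b]$, not both zero,
comparison of leading terms gives
\begin{equation}\label{eq:deg}
 \deg F_b(\xi,\zeta)=\max\{N\deg\xi,\ N\deg\zeta+1\}.
\end{equation}
A \emph{section} of $F$ is a rational function $t=\xi/\zeta\in k(b)$, written in
lowest terms, such that $F_b(\xi,\zeta)$ is a square in $\bar k[b]$.

\subsection{Deforming a Section}

\begin{lemma}\label{lem:der}
Let $k$ be algebraically closed. Let $c\mapsto\dot c$ be a derivation of $k$,
extended to $k(b)$ by $\dot b=0$. Suppose that $\dot f_i=0$ for $i\ne N-1$, and
put $\alpha=\dot f_{N-1}$. Let $t$ be a section of $F$.
\begin{enumerate}
\item[(a)] If $\alpha=0$, then $\dot t=0$.
\item[(b)] If $N\ge7$, then $\alpha=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f(u)=F(u,1)$ and $g=f(t)+b=\upsilon^2/\zeta^N$. The polynomial $\upsilon$
is coprime to $\zeta$, because $f_0\ne0$. Let $t'=dt/db$. In $k[b,1/\zeta]$, the
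element $\upsilon$ divides both $dg/db=f'(t)t'+1$ and $\dot g=f'(t)\dot t+\alpha t$.
Eliminating $f'(t)$, we get
\begin{equation}\label{eq:div}
 \upsilon\mid\alpha tt'-\dot t\qquad\text{in }k[b,1/\zeta].
\end{equation}
Put $m=\max(\deg\xi,\deg\zeta)$. By \eqref{eq:deg}, we have $m\ge1$ and
$\deg\upsilon\ge Nm/2$.

If $\alpha=0$, then $\zeta^2\dot t$ is a polynomial of degree at most
$2m<\deg\upsilon$ that is divisible by $\upsilon$. This proves (a).

If $N\ge7$, then $\zeta^3(\alpha tt'-\dot t)$ has degree at most
$3m<\deg\upsilon$, so $\alpha tt'=\dot t$. Suppose that $\alpha\ne0$. At a finite
pole of $t$ of order $e$, the function $tt'$ has a pole of order $2e+1$, while
$\dot t$ has a pole of order at most $e+1$. So $t$ is a polynomial of degree $m$,
and comparing degrees gives $2m-1\le m$. Then $m=1$, and \eqref{eq:deg} says that
$\upsilon^2$ has odd degree $N$, which is absurd.
\end{proof}

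Part (b) is not available for quintics, and we use the following substitute.

\begin{lemma}\label{lem:quintic}
Let $f_1,f_2,f_3\in\C$ be algebraically independent over $\Q$, and put
\[
 F_{a,b}=f_0x^5+f_1x^4z+f_2x^3z^2+f_3x^2z^3+axz^4+bz^5 .
\]
If $\xi,\zeta\in\C[a,b]$ are coprime and $\zeta\ne0$, then $F_{a,b}(\xi,\zeta)$
is not a square in $\C[a,b]$.
\end{lemma}

\begin{proof}
Suppose that it is a square, and put $t=\xi/\zeta$. Adjoin a root $\theta$ of
$F_{a,b}(u,1)$, and write
\[
 F_{a,b}(u,1)=(u-\theta)(q(u)+s),\qquad q(u)=f_0u^4+q_1u^3+q_2u^2+q_3u,
\]
where $q_1=f_1+f_0\theta$, $q_2=f_2+q_1\theta$, $q_3=f_3+q_2\theta$ and
$s=a+q_3\theta$. The polynomial ring $\C[s,\theta]$ is finite over $\C[a,b]$.
Hence $\xi$ and $\zeta$, which have finitely many common zeros, remain coprime in
it. We have
\[
 F_{a,b}(\xi,\zeta)=\ell G,\qquad \ell=\xi-\theta\zeta,\qquad G=\zeta^4(q(t)+s).
\]
The only possible common prime factor of $\ell$ and $G$ is $\pi=q(\theta)+s$. So
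$\ell$ is a square or $\pi$ times a square. The norm of $\ell$ to $\C(a,b)$ is
$F_{a,b}(\xi,\zeta)/f_0$, which is a square. The norm of $\pi$ is a constant
multiple of the discriminant of $F_{a,b}$, which has degree $5$ in $a$ and so is
not a square. Therefore $\ell$ and $G$ are both squares.

Let $k$ be an algebraic closure of $\C(\theta)$. The elements
$q_1,q_2,q_3,\theta$ are algebraically independent over $\Q$, so $k$ has a
derivation with $\dot q_1=\dot q_2=\dot q_3=0$ and $\dot\theta=1$. Extend it to
$k(s)$ by $\dot s=0$, and write $G=\upsilon^2$. The proofs of \eqref{eq:deg} and
\eqref{eq:div} apply equally to the quartic pencil $q(u)+s$, with degrees taken
in $s$ and with $\alpha=0$. Since $\deg G$ is even, \eqref{eq:deg} gives
$\deg\xi>\deg\zeta$ and $\deg\upsilon=2\deg\xi$. By \eqref{eq:div}, $\upsilon$
divides $\dot\xi\zeta-\xi\dot\zeta$, whose degree is less than $2\deg\xi$. Hence
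$\dot t=0$.

Finally, $\ell$ is a square of positive degree in $s$, so $t-\theta$ has a
multiple zero $s_0\in k$. The image of $t-\theta$ under the derivation must then
vanish at $s_0$. But this image is $-1$.
\end{proof}

\subsection{Counting Forms with a Section}

\begin{proposition}\label{prop:sections}
Fix $d$. The number of $F\in\FF(X)$ having a section $\xi/\zeta$, where
$\xi,\zeta\in\Z[b]$ have degree at most $d$ and coefficients of size at most
$X^d$, is $O(X^{r-(N-1)/2+\eps})$.
\end{proposition}

\begin{proof}
Translating $b$ turns a section of $F$ into a section of $F-f_Nz^N$, still with
coefficients of size $X^{O(1)}$. Choose $f_1,\dots,f_{N-2}$. Let
$\mathcal M\subset\A^{2d+3}$ be the set of triples $(a,\xi,\zeta)$ such that $\xi$
and $\zeta$ are coprime of degree at most $d$, $\zeta$ is monic, and $\xi/\zeta$
is a section of the form with $f_{N-1}=a$ and $f_N=0$. This is a fiber of a
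single constructible set over $\Q$. So the $\Q$-irreducible components $\Gamma$
of its closure are bounded in number and in degree. We must count the integers
$a\ll X^{N-1}$ that lie under a rational point of $\mathcal M$ of height
$X^{O(1)}$.

The generic point of $\Gamma$ gives a section $t=\xi/\zeta$ over an algebraic
closure $k$ of $\Q(\Gamma)$. By Lemma~\ref{lem:der}(a), any derivation of $k$
that kills $a$ also kills $t$. It then kills $\xi$ and $\zeta$, since these are
coprime and $\zeta$ is monic, and so it is zero. Thus $\Gamma$ is a point, or a
curve on which $a$ is nonconstant. If $N\ge7$, then Lemma~\ref{lem:der}(b),
applied to $d/da$, excludes curves. In that case there are $O(1)$ values of $a$,
and $O(X^{r-(N-1)})$ forms in all.

Now let $N=5$, so that $r=15$. If $\Gamma$ is a curve with $\Q(\Gamma)\ne\Q(a)$,
then some coordinate $v$ does not lie in $\Q(a)$. Applying
Lemma~\ref{lem:curve}(b) to the image of $\Gamma$ in the $(a,v)$-plane, we get
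$O(X^{2+\eps})$ values of $a$. So these curves and the points contribute
$O(X^{13+\eps})$ forms in all.

If $\Gamma$ is a curve with $\Q(\Gamma)=\Q(a)$, we clear denominators. We obtain
coprime $\xi,\zeta\in\Q[a,b]$ of degree at most some $d'=O(1)$, with $\zeta\ne0$
and
\[
 F_{a,b}(\xi,\zeta)=\gamma(a)\upsilon(a,b)^2
\]
for polynomials $\gamma$ and $\upsilon$. At a root of $\gamma$, both $\xi$ and
$\zeta$ would vanish identically in $b$, by \eqref{eq:deg}. So $\gamma$ is
constant. Thus $(f_1,f_2,f_3)$ lies in the set $\mathcal Z\subset\C^3$ of triples
for which the conclusion of Lemma~\ref{lem:quintic} fails with
$\deg\xi,\deg\zeta\le d'$.

The set $\mathcal Z$ is constructible, and it is not Zariski dense by
Lemma~\ref{lem:quintic}. It is stable under the substitutions
$x\mapsto x+\lambda z$, which send $f_1$ to $f_1+5f_0\lambda$. So its closure
contains no plane $f_1=\text{const}$. Each such plane therefore meets
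$\mathcal Z$ inside a curve of bounded degree, which has $O(X^3)$ integer points
with $f_2\ll X^2$ and $f_3\ll X^3$. This leaves $O(X^4)$ triples and $O(X^{13})$
forms.
\end{proof}

\section{Construction of an Auxiliary Curve}\label{sec:curve}

In this section we apply Lemma~\ref{lem:jac} to the pencils $F_b$, uniformly in
$F$. Put $\eta=10^{-4}$. For $F\in\FF(X)$, let $\mathcal T_F$ be the set of pairs
$(b,t)\in\Z\times\Q$ such that $t=x/z$ for a nontrivial primitive solution of
$y^2=F_b(x,z)$. Define two functions on $\mathcal T_F$ by
\[
 \rho_1(b,t)=\frac{|\partial_xF_b(x,z)|}{(\br b\br y\br z)^{1+\eta}},\qquad
 \rho_2(b,t)=\frac{|\partial_zF_b(x,z)|}{(\br b\br y\br x)^{1+\eta}} .
\]

\begin{lemma}\label{lem:tuples}
Fix $k\ge1$ and $j\in\{1,2\}$. For every $F\in\FF(X)$ there is a nonzero
polynomial $P_F\in\Z[b_1,t_1,\dots,b_k,t_k]$, of degree $O(1)$ and with
coefficients of size $X^{O(1)}$, such that
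\[
 \prod_{i=1}^k\rho_j(b_i,t_i)\ll X^{2r}
\]
at every point of $\mathcal T_F^k$ where $P_F$ does not vanish.
\end{lemma}

\begin{proof}
We prove this for the forms whose coefficient vector $(f_1,\dots,f_N)$ lies in a
given closed subset $S\subset\A^N_\Q$, with constants depending on $S$. By
Noetherian induction, we may assume that $S$ is irreducible, and we may discard a
proper closed subset of $S$. Let $\tilde S\to S$ be a projective resolution of
singularities, and discard the locus over which it is not an isomorphism.

For any $F$ with leading coefficient $f_0$, consider the threefold
\[
 W_F=\{(b,x,y,z): y^2=F_b(x,z),\ (x,z)\ne(0,0)\}.
\]
It is geometrically irreducible. It is smooth, since $\partial_bF_b\ne0$ where
$z\ne0$ and $\partial_xF_b\ne0$ where $z=0$. Its canonical bundle is generated by
the residue form
\[
 \frac{db\wedge dy\wedge dz}{\partial_xF_b}
 =-\frac{db\wedge dy\wedge dx}{\partial_zF_b}.
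\]
Let $U\to\tilde S$ be the family with fibers $W_F^k$. Then $U$ is smooth and
integral, of dimension $\dim S+3k$.

Suppose that $j=1$; for $j=2$, exchange $x$ and $z$ in the next two sentences.
Let $\phi$ consist of the $3k$ functions $b_i,y_i,z_i$, together with $\dim S$ of
the coefficients of $F$ that are algebraically independent on $S$. Put
$J=\prod_i\partial_xF_{b_i}(x_i,z_i)$. The wedge product of the differentials of
the components of $\phi$ is $J$ times a regular top form on $U$, so
Lemma~\ref{lem:jac} applies. Let $Z\subset U$ be its exceptional set.

Since $\dim Z<\dim S+3k$, some integral polynomial $P$ in $f_1,\dots,f_N$ and the
$b_i,x_i,z_i$ vanishes on $Z$ but not on all of $S\times\A^{3k}$. Split $P$ into
components that are homogeneous in each pair $(x_i,z_i)$, and choose a component
$P^0$ that is nonzero on $S\times\A^{3k}$. Let $P_F$ be the specialization of
$P^0$ at $F$, with $(x_i,z_i)=(t_i,1)$. We discard the proper closed subset of
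$S$ on which $P_F=0$.

Take a point of $\mathcal T_F^k$ where $P_F\ne0$, and choose corresponding
primitive solutions. Replace each $(x_i,y_i,z_i)$ by
$(\lambda_i^2x_i,\lambda_i^Ny_i,\lambda_i^2z_i)$. The value of $P$ at the
resulting point of $U$ is a nonzero polynomial in the $\lambda_i^2$. So for some
integers $1\le\lambda_i\le\deg P+1$ this point lies outside $Z$. All points
obtained in this way lie in one compact subset of $U(\A_f)$, independent of $F$
and $X$, because the solutions are primitive, the $\lambda_i$ are bounded, and
$\tilde S\to S$ is proper. The rescaling changes $J$ and the $\br{\phi_i}$ by
bounded factors. Hence Lemma~\ref{lem:jac} gives
\[
 \prod_{i=1}^k\rho_j(b_i,t_i)\ll\prod_{l=1}^N\br{f_l}^{1+\eta}\ll X^{2r}.\qedhere
\]
\end{proof}

The exponent $2r$ does not depend on $k$, so its share per factor becomes
negligible when $k$ is large.

\begin{proposition}\label{prop:curve}
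For every $F\in\FF(X)$ there are nonzero $Q,Q'\in\Z[b,t]$ of degree $O(1)$ with
the following properties.
\begin{enumerate}
\item[(a)] The coefficients of $Q$ have size $X^{O(1)}$, and
$\rho_1,\rho_2\ll X^{2r}$ at the points of $\mathcal T_F$ where $Q\ne0$.
\item[(b)] We have $\rho_1,\rho_2\le X^\eta$ at the points of $\mathcal T_F$
where $Q'\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat each $\rho_j$ separately and multiply the polynomials
obtained. Part (a) is Lemma~\ref{lem:tuples} with $k=1$. For (b), fix
$k>2r/\eta$, and let $\Sigma\subset\mathcal T_F$ be the set where
$\rho_j>X^\eta$. As $X$ is large, $P_F$ vanishes on $\Sigma^k$. Suppose that
restriction to $\Sigma$ were injective on the polynomials in $\Q[b,t]$ of degree
at most $\deg P_F$. Then its $k$th tensor power would also be injective, and
$P_F$ would be zero. So some nonzero polynomial of degree at most $\deg P_F$
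vanishes on $\Sigma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Outline of the Proof}

Write $t\in\Q$ as $x/z$ in lowest terms with $z\ge1$. We call $t$ a \emph{point}
of $F$ if $|F(x,z)|$ is a square. Since $N$ is odd, the points of $F$ are exactly
the ratios $x/z$ arising from nontrivial primitive solutions. The forms $F$ and
$-F$ have the same points, so we may assume that $f_0>0$. Define the \emph{size}
of $t$ to be
\[
 B=\max(|x|/X,\ z),
\]
so that $F(x,z)\ll(XB)^N$ for $F\in\FF(X)$. Put $M=X^{r+1-N/2}$, and let
$1\le B_0\le X$ be a parameter. We count the forms that have a point in each of
three ranges:
\begin{enumerate}
\item[(A)] $B\le B_0$, which gives the main term;
\item[(B)] $B_0<B\le X^{4.6}$, which is handled by congruences;
\item[(C)] $B>X^{4.6}$, which is the only range where \S\S2--4 are used.
\end{enumerate}

\subsection{Step (A): Small Points}

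\begin{proposition}\label{prop:small}
There is $A=A(N)$ such that the number of $F\in\FF(X)$ with a point of size at
most $B_0$ is
\[
 \bigl((2f_0)^N\mathfrak c+O(B_0^{-1/2}+B_0^AX^{-1/2})\bigr)M .
\]
Only $O(B_0^AX^{-1/2}M)$ forms have two such points.
\end{proposition}

\begin{proof}
First consider triples $(F,t,t')$, where $t\ne t'$ are points of $F$ of size at
most $B_0$. There are $O(X^2B_0^4)$ choices for $(t,t')$, there are
$O(X^{r-2N+1})$ choices for $f_1,\dots,f_{N-2}$, and there are $O((XB_0)^N)$
choices for the pair of values $F(x,z)$, $F(x',z')$. These data determine
$f_{N-1}$ and $f_N$. So the number of triples is $O(B_0^{N+4}X^{r+3-N})$, and
$X^{r+3-N}\le X^{-1/2}M$ because $N\ge5$. This proves the second assertion, and
it reduces the first to counting pairs $(F,t)$.

Take $z\le B_0$, an integer $x$ coprime to $z$ with $|x|\le XB_0$, and
coefficients $f_1,\dots,f_{N-1}$. Put
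\[
 \tau=\frac x{Xz},\qquad c_i=\frac{f_i}{f_0X^i},\qquad
 w=\tau^N+c_1\tau^{N-1}+\dots+c_{N-1}\tau .
\]
Then $F(x,z)=W+f_Nz^N$, where $W=f_0(Xz)^Nw$ is an integer. Let $\varrho(a;m)$ be
the number of square roots of $a$ modulo $m$. Counting integers $y\ge0$ in residue
classes modulo $z^N$, we find that the number of $|f_N|\le f_0X^N$ for which
$\pm F(x,z)$ is a square equals
\begin{equation}\label{eq:fN}
 \frac{\varrho(\pm W;z^N)}{z^N}\,f_0^{1/2}(Xz)^{N/2}\psi(\pm w)+O(z^N),
\end{equation}
where $\psi(w)=\max(w+1,0)^{1/2}-\max(w-1,0)^{1/2}$. The function $\psi$ is
bounded and H\"older continuous with exponent $1/2$, and
\[
 \psi(w)+\psi(-w)=\frac12\int_{-1}^1|w+c_N|^{-1/2}\,dc_N .
\]

We sum \eqref{eq:fN} over $x,f_1,\dots,f_{N-1}$, splitting these variables into
classes modulo $z^N$. As $f_1$ varies, $W$ is equidistributed among the classes
congruent to $f_0x^N$ modulo $z$. So the mean of $\varrho(\pm W;z^N)$ over $f_1$
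is $\varrho(\pm f_0x^N;z)=\varrho(\pm f_0x;z)$. Averaging over $x$, with weight
zero when $\gcd(x,z)>1$, gives $\nu(z)/z$ for either sign. Within each class, the
sum of $\psi(\pm w)$ is a Riemann sum in $(\tau,c_1,\dots,c_{N-1})$ of mesh
$O(z^N/X)$. The change of variables to these coordinates has Jacobian
$Xz\cdot f_0^{N-1}X^{r-N}$. Hence the number of pairs $(F,t)$ with denominator $z$
is
\[
 \Bigl(\frac{f_0^{N-1/2}}2\cdot\frac{\nu(z)}{z^{N/2}}
 \int_{|\tau|\le B_0/z}\Phi(\tau)\,d\tau+O\bigl(B_0^{O_N(1)}X^{-1/2}\bigr)\Bigr)M .
\]
Now sum over $z\le B_0$. Completing the integrals and the series changes the
coefficient of $M$ by
\[
 \ll\sum_{z\le B_0}z^{1-N/2}(B_0/z)^{1-N/2}+\sum_{z>B_0}z^{1-N/2}
 \ll B_0^{2-N/2}\le B_0^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Step (B): Points of Intermediate Size}

\begin{proposition}\label{prop:medium}
The number of $F\in\FF(X)$ with a point of size between $B_0$ and $X^{4.6}$ is
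$O(B_0^{-1/50}M)$.
\end{proposition}

\begin{proof}
Take $x/z$ of size $B\le X^{4.6}$, and choose $f_1,\dots,f_n$. As the other
coefficients vary, $F(x,z)$ stays in an interval of length
$O((Xz)^{n+1}(XB)^n)$. It also stays in one class $W$ modulo $z^{n+1}$, where
$W\equiv f_0x^N\pmod z$.

It follows that $y=|F(x,z)|^{1/2}$ lies in an interval of length
$O((Xz)^{n+1}(XB)^{-1/2})$. Indeed, if $|x|\le4Xz$, this is the trivial bound
$y\ll(Xz)^{N/2}$, and otherwise $|F(x,z)|\gg(XB)^N$. The congruences
$y^2\equiv\pm W\pmod{z^{n+1}}$ have $O(z^\eps)$ solutions. To see this, note that
a prime $p\mid z$ with $p\nmid2f_0$ contributes a factor of at most $2$. A prime
$p\mid2f_0$ contributes $O(1)$, because either $v_p(z)\le v_p(f_0)$ or
$v_p(W)=v_p(f_0)$. So the number of possible integers $y$ is
\[
 \ll z^\eps(1+X^{N/2}B^{-1/2})\ll X^{N/2}B^{-1/2+\eps}.
\]

Given the value of $F(x,z)$, the coefficients $f_{n+1},\dots,f_{N-1}$ are
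successively determined modulo $z$, and then $f_N$ is determined. If $x\ne0$, we
may instead determine $f_N,\dots,f_{n+2}$ successively modulo $x$, and then
$f_{n+1}$. We use the first order when $B=z$ and the second when $B=|x|/X$. In
both cases there are $\ll\prod_{i=n+1}^{2n}(1+X^i/B)$ possibilities. Hence the
number of forms having $x/z$ as a point is
\[
 \ll X^{r-N/2}B^{-N/2+\eps}\prod_{i=n+1}^{2n}\Bigl(1+\frac B{X^i}\Bigr).
\]
Since $X\ge B^{5/23}$, we have $B/X^3\le B^{8/23}$, $B/X^4\le B^{3/23}$, and
$B/X^i\le1$ for $i\ge5$. As $n\ge2$, the product is $O(B^{11/23})$. There are
$O(XB^2)$ fractions of size between $B$ and $2B$. Together they contribute
$\ll MB^{2-N/2+11/23+\eps}\le MB^{-1/46+\eps}$, and a dyadic summation completes
the proof.
\end{proof}

\subsection{Step (C): Large Points}

Put
\[
 \sigma=X^{1-N/2-1/100},\qquad Y=\sigma^{-2}=X^{N-2+1/50}.
\]
We call $F\in\FF(X)$ \emph{degenerate} if there is a real number $u$ with
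$|F(u,1)|\le\sigma X^N$ and $|\partial_xF(u,1)|\le\sigma X^{N-1}$.

There are $O(\sigma X^r)$ degenerate forms. Indeed, given $f_1,\dots,f_{N-1}$, the
second inequality confines $u$ to $O(1)$ subintervals of $[-3X,3X]$, and on each
of them $F(u,1)-f_N$ varies by $O(\sigma X^N)$. The first inequality then confines
$f_N$ to $O(1)$ intervals of length $O(\sigma X^N)$.

\begin{lemma}\label{lem:size}
Let $F\in\FF(X)$ and $(b,t)\in\mathcal T_F$. Suppose that $|b|\le Y$ and that
$F_b\in\FF(X)$ is not degenerate. If $\Theta\ge1$ and
$\rho_1(b,t),\rho_2(b,t)\le\Theta$, then the size $B$ of $t$ satisfies
\[
 B\ll\Theta^2(XB)^{20\eta}X^{4.55}.
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\max(X|\partial_xF_b(x,z)|,\,|\partial_zF_b(x,z)|)$. Euler's identity
gives $y^2\ll B\Lambda$. We claim that
\begin{equation}\label{eq:lower}
 \Lambda\gg\sigma X^NB^{N-1}.
\end{equation}
If $|x|>4Xz$, then $|\partial_xF_b(x,z)|\gg|x|^{N-1}$, which suffices. Otherwise
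$B\asymp z$. Nondegeneracy at $u=t$ then gives
$|\partial_xF_b(x,z)|>\sigma(Xz)^{N-1}$ or $y^2>\sigma(Xz)^N$, and either
inequality implies \eqref{eq:lower}. In particular $B\Lambda\gg1$, so
$\br y^2\ll B\Lambda$.

Since $Y\br yXB\ll(XB)^{2N}$, the hypothesis on $\rho_1$ and $\rho_2$ gives
\[
 \Lambda\le\Theta(Y\br yXB)^{1+\eta}\ll\Theta(XB)^{2N\eta}\,YXB\,(B\Lambda)^{1/2}.
\]
Thus $\Lambda\ll\Theta^2(XB)^{4N\eta}Y^2X^2B^3$. Comparing this with
\eqref{eq:lower}, we obtain
\[
 B^{N-4}\ll\Theta^2(XB)^{4N\eta}X^{3N/2-3+1/20}.
\]
For $N\ge5$ we have $4N\le20(N-4)$ and $3N/2-3+1/20\le4.55(N-4)$, and the lemma
follows.
\end{proof}

\begin{proposition}\label{prop:large}
The number of $F\in\FF(X)$ with a point of size greater than $X^{4.6}$ is
$O(X^{-1/100+\eps}M)$.
\end{proposition}

\begin{proof}
The asserted bound is $O(\sigma X^{r+\eps})$, so we may ignore degenerate forms.
Partition $\FF(X)$ into $O(X^r/Y)$ segments $\{F_b:0\le b\le Y\}\cap\FF(X)$ with
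$F\in\FF(X)$. Consider one segment, and let $Q$ and $Q'$ be the polynomials that
Proposition~\ref{prop:curve} attaches to $F$. Discard the $O(1)$ values of $b$
for which $Q(b,\cdot)$ is the zero polynomial.

Let $F_b$ be a remaining nondegenerate member of the segment, with a point $t$ of
size $B>X^{4.6}$. Then $Q'(b,t)=0$, since otherwise Lemma~\ref{lem:size} with
$\Theta=X^\eta$ would give $B\ll X^{4.57}$. Moreover $t$ has height $X^{O(1)}$.
If $Q(b,t)=0$, this follows from the bound on the coefficients of $Q$. If
$Q(b,t)\ne0$, it follows from Lemma~\ref{lem:size} with $\Theta\asymp X^{2r}$.

We count these $b$ on each irreducible factor of $Q'$. A factor that does not
involve $t$ contributes $O(1)$ values. A factor of degree at least $2$ in $t$
contributes $O(Y^{1/2}X^\eps)$ values, by Lemma~\ref{lem:curve}(b). The other
factors have the form $\zeta(b)t-\xi(b)$, with $\xi,\zeta\in\Z[b]$ coprime and
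$\zeta\ne0$. By Lemma~\ref{lem:curve}(a), we may assume that their coefficients
have size $X^{O(1)}$.

For such a factor, the ideal $(\xi,\zeta)\subset\Z[b]$ contains a nonzero integer
of size $X^{O(1)}$. At each of our solutions we have $(\xi(b),\zeta(b))=g\cdot(x,z)$,
where $g$ is one of the $O(X^\eps)$ positive or negative divisors of that integer.
Put $G(b)=F_b(\xi(b),\zeta(b))$. Then $gG(b)=g^{N+1}y^2$ is a square. If
$\xi/\zeta$ is not a section of $F$, then $v^2-gG(b)$ is irreducible, and
Lemma~\ref{lem:curve}(b) again leaves $O(Y^{1/2}X^\eps)$ values of $b$.

So the segments in which no section arises contribute
\[
 \ll\frac{X^r}Y\,Y^{1/2}X^\eps=\sigma X^{r+\eps}
\]
forms. In any other segment, every member has a section of degree $O(1)$ with
coefficients of size $X^{O(1)}$, obtained by translating $b$. By
Proposition~\ref{prop:sections}, such segments contain
$O(X^{r-(N-1)/2+\eps})=O(X^{-1/2+\eps}M)$ forms in total.
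\end{proof}

\subsection{Finishing the Proof}

Take $B_0=X^{1/(4A)}$, where we may assume that $A\ge1$. By
Propositions~\ref{prop:small}, \ref{prop:medium} and~\ref{prop:large}, the number
of $F\in\FF(X)$ with a point is $((2f_0)^N\mathfrak c+O(X^{-\delta}))M$ for some
$\delta=\delta(N)>0$, and the number with two points is $O(X^{-\delta}M)$.
Dividing by $\#\FF(X)$ proves Theorem~\ref{thm:main}. The lower bound uses
Proposition~\ref{prop:small} alone. \qed

\medskip

To deduce Corollary~\ref{cor:main}, we only need to know that the everywhere
locally soluble equations have positive lower density. The triples
$(f_0,f_0^{n+1},0)$ and $(0,f_N^{n+1},f_N)$ are always solutions. If
$\gcd(f_0,f_N)=1$, then for every prime $p$ one of them is primitive over $\Z_p$.
\qed

\section{The Brauer--Manin Obstruction and the Proof of Theorem~\ref{thm:bm}}
\label{sec:bm}

This section is independent of \S\S2--5. Here $f_0$ is fixed, $|f_0|$ is not a
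square, and $n$ varies. We insert two local estimates into the orbit count of
\cite{Swa}.

\subsection{The Fake $2$-Selmer Set}

For a separable form $F$ over $\Z_v$, let $K_v=\Q_v[\theta]/(F(\theta,1))$. A
primitive solution over $\Z_v$ has a \emph{class} $f_0(x-\theta z)$ in
$K_v^\times/K_v^{\times2}$, and this class has square norm. When $y=0$, the
vanishing component is replaced by the unique class that makes the norm a square.
For irreducible $F\in\FF_N(f_0)$, the fake $2$-Selmer set $\Sel(F)$ consists of the
square classes of square norm in $\Q[\theta]/(F(\theta,1))$ that are the class of a
local solution at every place. Reducible forms have density zero, and we ignore
them. We use the following results from \cite{Swa}.
\begin{enumerate}
\item[(i)] If $\Sel(F)$ is empty, then there is a Brauer--Manin obstruction to a
primitive solution \cite[\S5.3]{Swa}.
\item[(ii)] The forms for which $\Sel(F)$ contains an element other than $1$ have
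upper density $o(2^{-n})$ if $f_0$ is odd, and $o(2^{-n})\cdot E_n$ if $f_0$ is
even. Here $E_n$ is the mean, over $(f_1,\dots,f_N)\in\Z_2^N$, of the number of
classes of primitive solutions over $\Z_2$.
\end{enumerate}
Statement (ii) is the count of non-distinguished orbits in
\cite[\S\S4.7 and 5.3]{Swa}. In the even case, $E_n$ enters through the formula
for the mass at $2$ in \cite[\S4.6]{Swa}. The integrand in that formula is at most
the number of classes, and it is estimated there by $O(2^n)$.

\subsection{The Identity Class}

\begin{lemma}\label{lem:identity}
The forms with $1\in\Sel(F)$ have upper density at most
$\prod_{p\mid\kappa}2p^{-n}$.
\end{lemma}

\begin{proof}
Let $p\mid\kappa$, and let $(x,y,z)$ be a primitive solution over $\Z_p$ with
trivial class. Write $F(u,1)=\varphi_0\varphi_1\cdots\varphi_m$ in $\Z_p[u]$,
where $\varphi_1,\dots,\varphi_m$ are monic and irreducible and no root of
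$\varphi_0$ is integral. Then $\varphi_0$ is constant modulo $p$.

Let $\theta$ be a root of $\varphi_j$ with $j\ge1$. If $x-\theta z$ is not a unit,
then $z$ is a unit and $\varphi_j$ reduces to a power of $u-x/z$. If $x-\theta z$
is a unit, then $f_0$ has even valuation in $\Q_p(\theta)$. As $v_p(f_0)$ is odd,
the ramification index $e$ of this field is even. The reduction of $\varphi_j$ is
the $e$th power of the characteristic polynomial of $\theta$ on the residue field,
and so it is a square.

Hence $F(u,1)\equiv LG^2\pmod p$, with $\deg L\le1$ and $G$ monic. The reduction of
$F(u,1)$ is equidistributed among the $p^{2n+1}$ polynomials of degree at most
$2n$. At most $p^{n+1}$ of these have the required shape with $L$ constant, and
fewer than $p^{n+1}$ have it with $\deg L=1$. The lemma follows from the Chinese
remainder theorem.
\end{proof}

\subsection{The Classes over $\Z_2$}

The next lemma uses a subdivision into discs, in the spirit of the $2$-adic
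averages of Poonen and Stoll \cite{PS}.

\begin{lemma}\label{lem:two}
We have $E_n\le96(1+|f_0|)$ for every $n$.
\end{lemma}

\begin{proof}
Let $d(\cdot,\cdot)$ be the chordal distance on $\PP^1(\overline{\Q}_2)$. For
$k\ge1$, the line $\PP^1(\Q_2)$ is a union of $3\cdot2^{k-1}$ discs of radius
$2^{-k}$. Call such a disc \emph{crowded} if at least two roots of $F$ lie within
distance $2^{-k}$ of it. If a separable form $F$ has $s$ crowded discs, then
$\PP^1(\Q_2)$ is a union of at most $3+2s$ uncrowded discs.

Split an uncrowded disc of radius $2^{-k}$ into $8$ discs of radius $2^{-k-3}$. On
one of them, normalize the same unit coordinate of each point $(x:z)$ to be $1$.
Since $|x-\theta z|_2=d((x:z),\theta)\max(1,|\theta|_2)$, any two of its points
satisfy
\[
 \frac{x-\theta z}{x'-\theta z'}\equiv1\pmod 8
\]
for all roots $\theta$, with at most one exception. These ratios are squares in
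$\Q_2(\theta)$. An exceptional root lies in $\Q_2$, and the component of a class at
that root is determined by the norm condition. Allowing for scaling by
$\Z_2^\times/\Z_2^{\times2}$, we get at most $4$ classes from each small disc, and
at most $32(3+2s)$ classes in all.

If the disc of radius $2^{-k}$ about a primitive pair $(x,z)$ is crowded, then $4^k$
divides $F(x,z)$. The value $F(x,z)$ is uniformly distributed in $f_0x^N+z\Z_2$.
If $v_2(z)\le v_2(f_0)$, this divisibility has probability at most $|f_0|4^{-k}$.
If $v_2(z)>v_2(f_0)$, then $v_2(F(x,z))=v_2(f_0)$, and the same bound holds. So the
mean of $s$ is at most $\sum_{k\ge1}3\cdot2^{k-1}|f_0|4^{-k}=3|f_0|/2$.
\end{proof}

By (i), a form with no Brauer--Manin obstruction has $\Sel(F)\ne\varnothing$. The
forms with $1\in\Sel(F)$ are bounded by Lemma~\ref{lem:identity}. The others have
upper density $o(2^{-n})$, by (ii) and Lemma~\ref{lem:two}. This proves
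Theorem~\ref{thm:bm}. \qed

\end{document}
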